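\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\sg}{\mathsf g}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\newcommand{\se}{\mathsf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Well-posedness and ill-posedness of the Israel--Stewart equations\\ with a physical vacuum boundary}
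\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Israel--Stewart equations with bulk viscosity and a physical vacuum boundary are locally well-posed in the sense of Hadamard, with no loss of derivatives. The result holds in weighted Sobolev spaces of every real order $s>5+1/\kappa$, which is the range known for the relativistic Euler equations with $p=\rho^{1+\kappa}$. It strengthens an existence theorem of Zhong, in which the bulk scalar $\Pi$ vanishes faster than the pressure. We also treat the critical case in which $\Pi$ is as large as the pressure. There the problem is well-posed near a given state if and only if $(\zeta-(1+\kappa)\tau\Pi)/p$ is positive on its boundary, where $\zeta$ is the bulk viscosity coefficient and $\tau$ the relaxation time. The main tool is an explicit high-order energy which needs neither elliptic estimates nor the vorticity equation.
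\end{abstract}

\tableofcontents

\section{Introduction}

The Israel--Stewart equations are a standard causal model for relativistic fluids with viscosity; see \cite{Dsurvey} for background. We study them in Minkowski space $\R^{1+3}$, for a gas surrounded by vacuum, with bulk viscosity as the only dissipative effect.

The unknowns are the energy density $\rho$, the bulk scalar $\Pi$, and the spatial part $u\in\R^3$ of the $4$-velocity, whose time component is $u^0=(1+|u|^2)^{1/2}$. The pressure is $p=\rho^{1+\kappa}$ with $\kappa>0$. With $P=p+\Pi$, $D=u^\mu\p_\mu$ and $\theta=\p_\mu u^\mu$, the equations are
\begin{equation}\label{eq:IS}
\begin{aligned}
D\rho+(\rho+P)\theta&=0,\\
(\rho+P)Du_i+\p_iP+u_iDP&=0,\\
\tau D\Pi+\Pi+\lambda\Pi^2+\zeta\theta&=0.
\end{aligned}
\end{equation}
They hold in $\Omega_t=\{\rho(t,\cdot)>0\}$. The boundary $\Gamma_t$ of this set moves with the velocity $V=u/u^0$.

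\subsection{Physical vacuum boundary condition and Eulerian formulation}

Put $\alpha=1/\kappa$, $\gamma=1+\kappa$ and $\varrho=\rho^\kappa$. The physical vacuum condition is $\varrho\sim\operatorname{dist}(\cdot,\Gamma_t)$. We consider two decay rates for the viscous quantities, indexed by $\iota\in\{0,1\}$:
\begin{equation}\label{eq:rates}
\Pi=p\varrho^\iota b,\qquad \zeta=p\varrho^\iota\hat\zeta(\varrho),\qquad \lambda=\frac{\hat\lambda(\varrho)}{p\varrho^\iota},\qquad \tau=\hat\tau(\varrho).
\end{equation}
Here $\hat\zeta\ge0$, $\hat\lambda$ and $\hat\tau>0$ are given smooth functions on $[0,\infty)$, and $b$ is a bounded unknown of either sign. The case $\iota=1$ contains the setting of \cite{Z1,Z2}. In the \emph{critical case} $\iota=0$, the bulk scalar contributes to the acceleration of the boundary.

Let $c^2=\gamma\varrho+\zeta/(\tau(\rho+P))$ be the squared sound speed. A value of $(\varrho,u,b)$ is \emph{admissible} if
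\[
\varrho\ge0,\qquad 1+\varrho^\iota b>0,\qquad c^2|V|^2<1 .
\]
The second condition says that $P>0$ in the gas. The third follows from the causality condition $c^2\le1$.

We replace $(\varrho,b)$ by the variables $(r,q)$ defined by
\begin{equation}\label{eq:rq}
P=r^{1+\alpha},\qquad \rho+P=r^\alpha\exp(-r^\iota q).
\end{equation}
This change of variables is smooth up to $\varrho=0$, and $r\sim\varrho$. With $D_t=\p_t+V\cdot\nabla$, the system becomes (see Appendix~\ref{app:form})
\begin{equation}\label{eq:E}
D_tr+r\Xi=0,\qquad D_tu+\sm\nabla r-rY\Xi=0,\qquad D_tq+\sn\vartheta+h_2=0,
\end{equation}
where
\[
\vartheta=G^{ij}\p_iu_j+K^i\p_ir,\qquad \Xi=\sg\vartheta+h_1 .
\]
All coefficients are smooth functions of $(r,u,q)$ on the admissible set. We use only the following properties.
\begin{itemize}
\item[(P1)] $G=\p V/\p u$ is symmetric and positive definite, $\sg>0$, and $\sm=(1+\alpha)\exp(r^\iota q)/u^0$.
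\item[(P2)] If $\iota=1$, each of $\sg,\sm,K,Y,h_1$ has the form $c_0(u)+rc_1(r,u,q)$ with $c_0,c_1$ smooth.
\item[(P3)] At $r=0$ we have $\alpha\sg-1=(1-\iota)\sn$. If $\iota=0$, then at $r=0$
\[
\sn=\frac{b_*-b}{1+b},\qquad b_*:=\frac{\hat\zeta(0)}{\gamma\hat\tau(0)} .
\]
\end{itemize}

\subsection{Main result}

The phase space $\bH^s$ is defined in Section~\ref{sec:spaces}. For an integer $s$, its norm controls the derivatives of order at most $s$ of $r$, $u$ and $q$ in $L^2$ with respect to the measures
\[
r^{\alpha+s-1}dx,\qquad r^{\alpha+s}dx,\qquad r^{\alpha+s+1+\iota}dx,
\]
respectively. For $(r,u)$ these are the weights of \cite{DIT}. The precise statements are Theorems~\ref{thm:main} and~\ref{thm:ill}.

\begin{thm}[Main result, informal]
Let $s>s_c:=5+1/\kappa$ be real.
\begin{enumerate}
\item[(i)] If $\iota=1$, the problem is locally well-posed in $\bH^s$. Solutions exist in $C([0,T];\bH^s)$, are unique, and depend continuously on the data. They obey a continuation criterion which does not involve $s$.
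\item[(ii)] If $\iota=0$, the same holds for all data which satisfy
\begin{equation}\label{eq:sign}
\frac{\zeta-(1+\kappa)\tau\Pi}{p}>0\quad\text{on }\Gamma_0,\qquad\text{that is,}\quad b<b_*\ \text{ on }\Gamma_0 .
\end{equation}
\item[(iii)] If $\iota=0$ and \eqref{eq:sign} fails at one point, then no neighborhood of the data in $\bH^s$ has solutions with a common lifespan and a common $\bH^s$ bound.
\end{enumerate}
\end{thm}

Our continuation criterion asks for a bound which is uniform in time and which includes weighted second derivatives. In this respect it is weaker than the $L^1_t$ criterion proved in \cite{DIT} for the ideal fluid. We do not claim that $s_c$ is optimal, and we do not treat non-integer values of $\iota$ in \eqref{eq:rates}.

\subsection{Difficulty and strategy}

The relaxation equation contains $\theta$, so a transport estimate for $\Pi$ loses a derivative. We avoid the loss by combining the top derivatives of $q$ and $r$ so that $\theta$ cancels. When $\iota=1$, this combination is a lower order term in the acoustic energy. When $\iota=0$, it is not, because the squared buoyancy frequency behaves like $\sn/r$ and is unbounded. The combination then enters the conserved energy with the coefficient $1/\sn$. Thus \eqref{eq:sign} is Schwarzschild's criterion for convective stability, imposed on the vacuum boundary.

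A second difficulty is that $\p^N$ does not commute with the degenerate acoustic operator, even at leading order. We cancel the commutator by adding to the energy a multiple of
\[
\int r^{\alpha+N}\big((\operatorname{div}W)^2-\p_aW_b\,\p_bW_a\big)\,dx,\qquad W=\p^{N-1}u .
\]
The required multiple is $N/(\alpha+N)$. Since it is less than $1$, the energy remains coercive pointwise.

We use the Nash--Moser theorem only to produce $C^\infty$ solutions for a short time. The a priori estimates then remove all loss of derivatives.

\subsection{Related work}

\emph{Physical vacuum boundaries.} The three-dimensional Euler equations were treated by Coutand and Shkoller \cite{CS} and by Jang and Masmoudi \cite{JM}. The idea that each normal derivative shifts the weight is central to \cite{JM}. Ifrim and Tataru \cite{IT} introduced the Eulerian scale of spaces used here, with its scaling and interpolation calculus. Disconzi, Ifrim and Tataru \cite{DIT} proved well-posedness of the relativistic Euler equations for $s>5+1/\kappa$. Our tensor $W$ in Section~\ref{sec:energy} is a top-order version of their rescaled velocity. Liu and Luo \cite{LL} treated the non-isentropic Euler equations with bounded entropy. As in their work, our weight is a power of the pressure.

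\emph{Relativistic viscous fluids.} Away from vacuum, see \cite{BDN,Cord}. Zhong studied the linearized free boundary problem for $\iota=1$ in \cite{Z1}, and noted there that his estimates do not close for slower decay of $\Pi$, which includes our case $\iota=0$. In \cite{Z2} he proved existence for the nonlinear problem with $\iota=1$, $b>0$ and $\hat\zeta>0$. That theorem is the closest earlier result. It requires at least $70$ derivatives of the data and loses at least $32$, and it does not address uniqueness or continuous dependence. Our proofs do not rely on \cite{Z1,Z2}.

\emph{Methods.} Our charts are hodograph transformations of the kind used for the porous medium equation \cite{DH}, and we linearize with Alinhac's good unknown \cite{Al}. Solving linear equations by analytic approximation goes back to Schauder \cite{Sch}. The passage to rough data follows the frequency envelope argument of \cite{IT,ABITZ}. The role of Laguerre functions in a polytropic atmosphere is classical; see Lamb \cite{Lamb}.

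\subsection{Outline of the paper}

Section~\ref{sec:spaces} introduces the function spaces and the charts. Section~\ref{sec:energy} proves the energy estimates, and Section~\ref{sec:diff} estimates the difference of two solutions. Section~\ref{sec:smooth} constructs smooth solutions. Section~\ref{sec:main} proves well-posedness and Section~\ref{sec:ill} proves ill-posedness. The appendices derive \eqref{eq:E} and construct the smoothing operators.

\medskip
\noindent\textbf{List of notations}
\begin{itemize}
\item $\p^jg$ is the array of spatial derivatives of $g$ of order $j$.
\item $\beta=\alpha+N$, where $N$ is the number of derivatives under consideration.
\item $N_0$ is a fixed integer with $N_0\ge\alpha+12$.
\end{itemize}

\section{Function spaces}\label{sec:spaces}

\subsection{Weighted Sobolev spaces}

Let $\Omega$ be a bounded open set with $C^1$ boundary. Let $r\in C^1(\overline\Omega)$ be a \emph{defining function}: it is positive in $\Omega$ and vanishes on $\p\Omega$ with nonzero gradient. Set $\norm{g}_{H^{m,\sigma}}=\sum_{j\le m}\norm{r^\sigma\p^jg}_{L^2}$.

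Smooth functions are dense in these spaces for $\sigma>-\frac12$. For $1\le p<\infty$ and $\sigma>-1/p$ we have Hardy's inequality
\begin{equation}\label{eq:hardy}
\norm{r^\sigma g}_{L^p}\lesssim\norm{r^{\sigma+1}\nabla g}_{L^p}+\norm{g}_{L^p(\Omega')},
\end{equation}
where $\Omega'\Subset\Omega$; see \cite{Kuf}. In particular $H^{m+1,\sigma+1}\subset H^{m,\sigma}$, and $\norm{g}_{H^{m,\sigma}}\lesssim\norm{r^\sigma\p^mg}_{L^2}+\norm{g}_{L^2(\Omega')}$. The constants in this subsection are uniform when $\Omega$ ranges over uniformly bi-Lipschitz images of a fixed domain, $\nabla r$ is bounded, and $r$ is uniformly comparable to the distance to $\p\Omega$.

\begin{defn}
For a \emph{degree} $d\in\{1,\frac12,0,-\frac12\}$, let $X^N_d=H^{N,(\beta+1)/2-d}$, with norm $\norm{\cdot}_{N,d}$. The \emph{control norm} is
\[
[g]_d=\sum_{j=0}^2\norm{r^{\max(0,\,j-d-1/2)}\p^jg}_{L^\infty}.
\]
The unknowns $r,u,q$ have degrees $1,\frac12,-\frac\iota2$. For a triple $Z$, we write $\norm{Z}_N$ and $[Z]$ for the sums of the norms of its components with these degrees.
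\end{defn}

Both norms become weaker as $d$ decreases. The next lemma is a variant of the interpolation inequalities of \cite{IT}.

\begin{lem}\label{lem:GN}
Let $m\ge2$ and $a,\sigma\ge0$, with $a+(2\sigma+1)/m>1$. For $0\le j\le m$,
\begin{equation}\label{eq:GN}
\norm{r^{a+j\sigma/m}\p^jg}_{L^{2m/j}}\lesssim\norm{r^ag}_{L^\infty}^{1-j/m}\norm{g}_{H^{m,\sigma+a}}^{j/m}.
\end{equation}
If $j_1+\dots+j_k\le m$, and either each $a_i$ satisfies the hypothesis or $m\le1$, then
\begin{equation}\label{eq:prod}
\Big\|r^{\sigma+\sum a_i}\prod_i\p^{j_i}g_i\Big\|_{L^2}\lesssim\sum_i\norm{g_i}_{H^{m,\sigma+a_i}}\prod_{l\ne i}\norm{r^{a_l}g_l}_{L^\infty}.
\end{equation}
\end{lem}

\begin{proof}
By translating inward and mollifying, we may assume that $g$ is smooth. Let $A_j$ and $M_j$ be the two sides of \eqref{eq:GN}, and put $p_j=2m/j$ and $\sigma_j=a+j\sigma/m$. For $0<j<m$, integrate by parts once in $A_j^{p_j}$ and apply H\"older's inequality. This gives
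\[
A_j^2\lesssim A_{j-1}\big(A_{j+1}+\norm{r^{\sigma_{j+1}-1}\p^jg}_{L^{p_{j+1}}}\big).
\]
The hypothesis implies $\sigma_{j+1}-1>-1/p_{j+1}$. By \eqref{eq:hardy} and the usual Gagliardo--Nirenberg inequality on $\Omega'$, the last norm is $\lesssim A_{j+1}+M_{j+1}$. Hence $B_j=A_j+M_j$ satisfies $B_j^2\lesssim B_{j-1}B_{j+1}$, and so $B_j\lesssim B_0^{1-j/m}B_m^{j/m}\lesssim M_j$.

For \eqref{eq:prod}, apply \eqref{eq:GN} with $\sum j_i$ in place of $m$, and then the H\"older and Young inequalities. The case $\sum j_i\le1$ is immediate.
\end{proof}

\begin{lem}\label{lem:calc}
Let $N\ge5$ and $[r]_1\lesssim1$.
\begin{enumerate}
\item[(a)] We have $[gh]_d\lesssim[g]_d[h]_d$ and $\norm{gh}_{N,d}\lesssim\norm{g}_{L^\infty}\norm{h}_{N,d}+\norm{h}_{L^\infty}\norm{g}_{N,d}$. For smooth $c$, we have $[c(x,g)]_d\le C([g]_d)$ and $\norm{c(x,g)}_{N,d}\le C(\norm{g}_{L^\infty})(1+\norm{g}_{N,d})$.
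\item[(b)] For $d\le0$, we have $[rg]_{d+1}\lesssim[g]_d$ and $\norm{rg}_{N,d+1}\lesssim\norm{g}_{N,d}+[g]_d\norm{r}_{N,1}$.
\item[(c)] Let $k\in\{N-1,N\}$ and $\mu=\beta+2-2d_1-2d_2-2(N-k)$. Every term of $\p^k(c\nabla g)-c\,\p^k\nabla g$ has norm in $L^2(r^\mu dx)$ bounded by a multiple of
\[
[c]_{d_1}\norm{g}_{N,d_2}+\norm{c}_{N,d_1}[g]_{d_2},
\]
with two exceptions: $\p c\,\p^kg$ when $d_1=1$, and $\p^kc\,\p g$ when $d_2=1$. These obey the same bound in $L^2(r^{\mu+1}dx)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds for the control norms follow from the Leibniz and chain rules. For the rest of (a), use \eqref{eq:prod} with $m=N$ and $a_i=0$. For (b), the terms in which $r$ is differentiated are products of derivatives of $\nabla r$ and $g$. Use \eqref{eq:prod} with $m=N-1$, $a_i=0$ and $2\sigma=\beta-1-2d$, and then \eqref{eq:hardy}.

In (c) the terms are $\p^ic\,\p^jg$ with $i+j=k+1$ and $i,j\ge1$. If $i,j\ge2$, apply \eqref{eq:prod} to $\p^2c$ and $\p^2g$ with
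\[
m=k-3,\qquad a_l=\tfrac32-d_l\ge\tfrac12,\qquad 2\sigma=\beta-4-2(N-k).
\]
The hypothesis holds because $2\sigma+1\ge\alpha+m-1$, and the resulting norms are controlled by \eqref{eq:hardy}. If $i=1$, use $\p^kg\in L^2(r^{\beta+1-2d_2-2(N-k)}dx)$, together with $|\p c|\le r^{d_1-1/2}[c]_{d_1}$ for $d_1\le\frac12$ and $|\p c|\le[c]_1$ for $d_1=1$. The case $j=1$ is symmetric.
\end{proof}

\subsection{Fractional norms and smoothing operators}

On a smooth domain with a smooth defining function, define $X^s_d$ for real $s\ge0$ by complex interpolation. The following lemma is proved in Appendix~\ref{app:smooth}. We suppress $d$ from the Sobolev norms.

\begin{lem}\label{lem:scale}
There are a self-adjoint operator $\Lambda\ge1$ on a Hilbert space and linear maps $\mathcal E,\mathcal R$, with $\mathcal R\mathcal E=I$, which are bounded as maps $X_d^s\to\operatorname{Dom}(\Lambda^s)\to X_d^s$ for all $s\ge0$. Put $S_n=\mathcal R1_{\{\Lambda\le2^n\}}\mathcal E$, and let $0<s<N$.
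\begin{enumerate}
\item[(a)] For $g\in X^s_d$, the functions $S_ng$ are smooth on $\overline\Omega$ and converge to $g$ in $X^s_d$. The sequence
\[
c_n=2^{ns}\norm{S_{n+1}g-S_ng}_0+2^{-n(N-s)}\big(1+\norm{S_ng}_N+\norm{S_{n+1}g}_N\big)
\]
has $\ell^2$ norm $\lesssim1+\norm{g}_s$, and it depends continuously on $g$ in $\ell^2$.
\item[(b)] If $\norm{g_n}_0+2^{-nN}\norm{g_n}_N\le2^{-ns}c_n$, then $\norm{\sum g_n}_s\lesssim\norm{c}_{\ell^2}$.
\item[(c)] For $N\ge N_0$ and $L\ge1$, we have $[g]_d\lesssim L^{s_c}(\norm{g}_0+L^{-N}\norm{g}_N)$. Consequently $[g]_d\lesssim\norm{g}_s$ for $s>s_c$.
\end{enumerate}
\end{lem}

\subsection{Charts and the phase space}

A \emph{state} consists of a bounded open set with $C^1$ boundary, a defining function $r$, and functions $u,q$ continuous on its closure, with admissible values.

A \emph{chart} consists of a smooth bounded open set $\Omega$ with a smooth defining function $w$, a smooth vector field $\nu$, and a smooth function $\psi$ vanishing near $\p\Omega$, such that $\psi-\nu\cdot\nabla w>0$ on $\overline\Omega$. For small $\varepsilon_0$, the map
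\[
\Psi(x,y)=\big(x+y\nu(x),\,w(x)+y\psi(x)\big)
\]
is a diffeomorphism of $\overline\Omega\times[-\varepsilon_0,\varepsilon_0]$ onto its image. If $\norm{f}_{C^1}<\varepsilon_0$, then $\Psi$ maps the graph of $f$ to the graph of a defining function $r$ of $\Phi(\Omega)$, where
\begin{equation}\label{eq:chart}
\Phi=\mathrm{id}+f\nu,\qquad r\circ\Phi=w+\psi f\sim w .
\end{equation}
We represent the state by $U=(f,u\circ\Phi,q\circ\Phi)$, and usually omit compositions with $\Phi$.

Every state lies in a chart in which $w$ is a polynomial and $f$ is as small in $C^1$ as we wish. To see this, extend $r$ as a $C^1$ function and choose $(\nu,\psi)$ with $\psi-\nu\cdot\nabla r>0$. Then take a polynomial $w$ close to $r$ in $C^1$, and solve \eqref{eq:chart} for $f$ by the implicit function theorem. The number $\varepsilon_0$ is uniform for such $w$. The same chart contains all defining functions which are close to $r$ in $C^1$.

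\begin{defn}
Let $\cH^s=X^s_1\times X^s_{1/2}\times X^s_{-\iota/2}$ on $\Omega$. For $s>s_c$, the space $\bH^s$ consists of the states with $U\in\cH^s$ in some chart.

A set $\cK$ of states in a chart is \emph{controlled} if $\sup_\cK\norm{f}_{C^1}<\varepsilon_0$, $\sup_\cK[U]<\infty$, and the values of $(r,u,q)$ lie in a compact admissible set. It is \emph{stable} if, in addition, either $\iota=1$ or $\sn$ has a positive lower bound on the boundaries of its states.
\end{defn}

We write $\cK_\eta$ for the closed $\eta$-neighborhood of $\cK$ in the norm $[\cdot]$. For small $\eta$ it is again controlled, and it is stable if $\cK$ is. From now on, implicit constants may depend on the controlled set and on $N$.

\begin{lem}\label{lem:transfer}
On a controlled set, $[r]_1\lesssim1$ and $[g\circ\Phi]_d\sim[g]_d$. For $N\ge5$, each of $\norm{g}_{N,d}$ and $\norm{g\circ\Phi}_{N,d}$ is bounded by a multiple of the other plus $[g]_d(1+\norm{f}_{N,1})$. Moreover, $1+\norm{r}_{N,1}\sim1+\norm{f}_{N,1}$. In particular,
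\[
1+\norm{(r,u,q)}_N\sim1+\norm{U}_N .
\]
These statements remain true if $\alpha$ is replaced in the norms by any number greater than $-1$.
\end{lem}

\begin{proof}
The statements on control norms follow from the chain rule. For $k\ge1$, $\p^k(g\circ\Phi)$ is a sum of products $(\p^{j_0}\nabla g)\circ\Phi\prod\p^{j_i}\nabla\Phi$ with $\sum j_i\le k-1$. Apply \eqref{eq:GN} to each factor on its own domain, as in the proof of \eqref{eq:prod}. Take $m=N-1$ and $2\sigma=\beta-1$, with $a=1-d$ for $\nabla g$ and $a=0$ for $\nabla\Phi$. This needs only $\beta>N-1$.

For the converse, iterate $(\nabla g)\circ\Phi=(\nabla\Phi)^{-T}\nabla(g\circ\Phi)$ and argue in the same way. Taking $g=r$ bounds $r$ by $f$. Finally, differentiating \eqref{eq:chart} expresses $\nabla f$ as a smooth function of $x$, $f$ and $(\nabla r)\circ\Phi$. So $\p^kf$ is a sum of products of factors $(\p^{j_i}\nabla r)\circ\Phi$ with bounded coefficients and $\sum j_i\le k-1$, and \eqref{eq:prod} applies.
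\end{proof}

A variation $\dot U=(\dot f,\dot u,\dot q)$ in a chart induces the following variation of $(r,u,q)$ at a fixed Eulerian point:
\begin{equation}\label{eq:good}
\cT(U)\dot U=\big((\psi-\nu\cdot\nabla r)\dot f,\ \dot u-\dot f\,\nu\cdot\nabla u,\ \dot q-\dot f\,\nu\cdot\nabla q\big).
\end{equation}
The gradients here are Eulerian. On a controlled set, $\psi-\nu\cdot\nabla r\sim1$, $|\nabla u|\lesssim1$ and $|\nabla q|\lesssim r^{-(1+\iota)/2}$. Hence $\norm{\cT\dot U}_0\sim\norm{\dot U}_0$.

\begin{lem}
For $s>s_c$, the transition maps between charts are continuous on $\cH^s$. Thus $\bH^s$ and its topology do not depend on the chart.
\end{lem}

\begin{proof}
Let $\Upsilon$ be a transition map, restricted to a small $[\cdot]$-ball about $U\in\cH^s$, and fix $N>\max(s,N_0)$. The variation \eqref{eq:good} does not depend on the chart, so $\Upsilon$ is Lipschitz in $\cH^0$ on smooth states. By Lemma~\ref{lem:transfer}, $\norm{\Upsilon U'}_N\lesssim1+\norm{U'}_N$. Lemma~\ref{lem:scale} then shows that $\Upsilon S_nU\to\Upsilon U$ in $\cH^s$, with error $\lesssim(\sum_{j\ge n}c_j^2)^{1/2}$. This error is uniformly small along a convergent sequence of states $U$. For fixed $n$, the map $U\mapsto\Upsilon S_nU$ is continuous into $\cH^s$ by interpolation.
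\end{proof}

\section{Energy estimates over the Eulerian domain}\label{sec:energy}

\subsection{The energy}

In this subsection $r(t)$ is a defining function of $\Omega_t$, and $V,\sg,\sm,\sn,G,K,Y$ are arbitrary given functions, with $G$ symmetric. We assume that, for some constant $C$,
\begin{equation}\label{eq:H}
\begin{gathered}
\nabla r,\ \sg,\ \sm,\ \sn,\ G,\ K,\ Y\ \text{and their $D_t$-derivatives are bounded by }C,\\
\sg,\sm,G\ge1/C,\qquad |\nabla V|+|\nabla G|+r^{1/2}\big(|\p^2r|+|\nabla K|+|\nabla Y|\big)\le C,\\
|D_tr|+|\alpha\sg-1-(1-\iota)\sn|\le Cr,\qquad \sn+Cr\ge1/C\ \text{ if }\iota=0 .
\end{gathered}
\end{equation}
These bounds hold for any solution of \eqref{eq:E} in a stable controlled set. Indeed, $D_tu$, $D_tq$ and $\nabla(r\Xi)$ are bounded for such a solution. The last line follows from (P3) and the fact that $q\in C^{1/2}$ when $\iota=0$.

Indices are raised and contracted with $G$, and $r_a=\p_ar$. For $Z=(\tilde r,\tilde u,\tilde q)$, put $\vartheta[Z]=G^{ij}\p_i\tilde u_j+K^i\p_i\tilde r$ and
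\[
\cL Z=\begin{pmatrix}
D_t\tilde r+r\sg\vartheta[Z]+r^a\tilde u_a\\
D_t\tilde u+\sm\big(\nabla\tilde r+(1-\iota)\tilde q\nabla r\big)-rY\sg\vartheta[Z]\\
D_t\tilde q+\sn\vartheta[Z]
\end{pmatrix}.
\]
Let $I=(i_1,\dots,i_N)$ be an ordered tuple of indices. We write $I\setminus l$ for the tuple with $i_l$ deleted, and $J$ for a tuple of length $N-1$.

Given a quantity $\cN(t)\ge\norm{Z(t)}_N$, the symbol $\cO_\mu$ denotes any function whose norm in $L^2(r^\mu dx)$ is $\lesssim\cN$. We say that $Z$ satisfies the \emph{differentiated system of order $N$} if
\begin{equation}\label{eq:D}
\cL\p_IZ+\Big(\sg\sum_{l=1}^Nr_{i_l}\vartheta[\p_{I\setminus l}Z],\,0,\,0\Big)=\big(\cO_{\beta-1},\,\cO_\beta,\,\cO_{\beta+1+\iota}\big)
\end{equation}
and, in the case $\iota=0$ and $N\ge1$,
\begin{equation}\label{eq:D'}
D_t\p_J\tilde q+\sn\vartheta[\p_JZ]=\cO_{\beta-1}.
\end{equation}

\begin{prop}\label{prop:energy}
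Assume \eqref{eq:H}. There is a nonnegative quadratic form $E_N$ with $E_0\sim\norm{Z}_0^2$ and $E_N+\norm{Z}_0^2\sim\norm{Z}_N^2$, such that
\[
\frac d{dt}E_N\lesssim\cN^2
\]
for every smooth solution of the differentiated system. For $N=0$, the integrated inequality also holds if $Z$ is locally Lipschitz in the interior and $\tilde r$, $\tilde u$, $r^{(1+\iota)/2}\tilde q$ are bounded.
\end{prop}

\begin{proof}
Put $\epsilon=1-\iota$ and
\[
S_I=\p_I\tilde r,\quad W_{I,a}=\p_I\tilde u_a+Y_aS_I,\quad Q_I=\p_I\tilde q,\quad \Theta_J=G^{ab}W_{aJ,b},\quad W^\perp_I=r^aW_{I,a}.
\]
Then $S_I=\cO_{\beta-1}$, $W_{I,a}=\cO_\beta$ and $Q_I=\cO_{\beta+1+\iota}$. By \eqref{eq:hardy}, $Q_J:=\p_J\tilde q=\cO_{\beta-1+\iota}$. When $N=0$, all terms containing $J$ are omitted.

Add $Y$ times the first row of \eqref{eq:D} to the second. With $\tilde K^a=K^a-Y^a$, the first two rows become
\begin{align}
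D_tS_I+r\sg\big(\p^aW_{I,a}+\tilde K\cdot\nabla S_I\big)+\sg\sum_lr_{i_l}\Theta_{I\setminus l}+W^\perp_I&=\cO_{\beta-1},\label{eq:S}\\
D_tW_{I,a}+\sm\big(\p_aS_I+\epsilon Q_Ir_a\big)&=\cO_\beta.\label{eq:W}
\end{align}
Since $\p_aW_{bJ,c}-\p_bW_{aJ,c}=\p_aY_c\,S_{bJ}-\p_bY_c\,S_{aJ}=\cO_\beta$, we also have
\begin{equation}\label{eq:curlfree}
\p_aW^{bJ,a}=\p^b\Theta^J+\cO_\beta .
\end{equation}

We write $A\simeq B$ if $|A-B|\lesssim\cN^2$. Thus $\int r^\mu\cO_{\mu_1}\cO_{\mu_2}\simeq0$ whenever $\mu_1+\mu_2\le2\mu$. We differentiate integrals by the transport formula. By \eqref{eq:H}, the terms in which $D_t$ falls on a weight or a coefficient, or in which $\nabla$ falls on $G$, are negligible.

\smallskip
\noindent\textbf{Step 1: the acoustic energy.} Let
\[
E^{(1)}=\frac12\int\frac{r^{\beta-1}}{\sg}|S|^2+\frac{r^\beta}{\sm}|W|^2 .
\]
The contribution of $\tilde K$ is negligible after one integration by parts. The other terms with $N+1$ derivatives combine to $-\int r^\beta\p_a(S_IW^{I,a})$, which we integrate by parts. Using the symmetry of $S$, we obtain
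\begin{equation}\label{eq:E1}
\frac d{dt}E^{(1)}\simeq\int r^{\beta-1}\Big((\beta-\sg^{-1})S^IW^\perp_I-Nr^aS_{aJ}\Theta^J-\epsilon rQ^IW^\perp_I\Big).
\end{equation}

\smallskip
\noindent\textbf{Step 2: the correction.} Let
\[
E^{(2)}=\frac12\int\frac{r^\beta}{\sm}\big(|\Theta|^2-W_{aJ,b}W^{bJ,a}\big).
\]
By \eqref{eq:W} and $\p_bS_{aJ}=\p_aS_{bJ}$,
\[
\frac d{dt}E^{(2)}\simeq-\int r^\beta\big(\Theta^J\p^aS_{aJ}-W^{bJ,a}\p_aS_{bJ}\big)-\epsilon\int r^\beta\big(\Theta^Jr^a\p_aQ_J-W^{bJ,a}r_b\,\p_aQ_J\big).
\]
Integrate by parts in each of the four terms. The terms with a derivative on $\Theta$ or $W$ cancel in pairs by \eqref{eq:curlfree}, up to negligible errors. A derivative on $\nabla r$ gives $\epsilon\int r^{\beta-1/2}\cO_{\beta-1}\cO_\beta\simeq0$. Only the derivatives of $r^\beta$ remain:
\[
\frac1\beta\frac d{dt}E^{(2)}\simeq\int r^{\beta-1}\Big(r^aS_{aJ}\Theta^J-S^IW_I^\perp+\epsilon|\nabla r|^2Q_J\Theta^J-\epsilon r^bQ^JW^\perp_{bJ}\Big).
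\]
Put $E^{\rm ac}=E^{(1)}+\frac N\beta E^{(2)}$. Adding \eqref{eq:E1}, we find
\begin{equation}\label{eq:Eac}
\frac d{dt}E^{\rm ac}\simeq\int r^{\beta-1}\Big(\big((\alpha-\sg^{-1})S_I-\epsilon rQ_I-\epsilon\textstyle\sum_lr_{i_l}Q_{I\setminus l}\big)W^{\perp I}+\epsilon N|\nabla r|^2Q_J\Theta^J\Big).
\end{equation}
Since $|W_{aJ,b}W^{bJ,a}|\le|W|^2$ and $N<\beta$, we have $E^{\rm ac}\sim\int r^{\beta-1}|S|^2+r^\beta|W|^2$.

\smallskip
\noindent\textbf{Step 3: the viscous variable.} Define
\[
\Sigma_I=\sn S_I-\sg\Big(rQ_I+\epsilon\sum_lr_{i_l}Q_{I\setminus l}\Big).
\]
By \eqref{eq:D}, the terms $\vartheta[\p_IZ]$ cancel in $D_t\Sigma_I$.

If $\iota=1$, then $\alpha-\sg^{-1}=O(r)$, so the right side of \eqref{eq:Eac} is negligible. Also $\Sigma_I=\cO_\beta$ and $D_t\Sigma_I=\cO_\beta$. We take $E_N=E^{\rm ac}+\int r^\beta|\Sigma|^2$.

If $\iota=0$, then $\alpha-\sg^{-1}=\sn/\sg+O(r)$, and \eqref{eq:Eac} reads
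\[
\frac d{dt}E^{\rm ac}\simeq\int r^{\beta-1}\big(\sg^{-1}\Sigma^IW_I^\perp+N|\nabla r|^2Q_J\Theta^J\big).
\]
By \eqref{eq:D'}, the terms $\vartheta[\p_{I\setminus l}Z]$ also cancel in $D_t\Sigma_I$. Hence
\[
D_t\Sigma_I=-\sn W^\perp_I+\cO_{\beta-1},\qquad D_tQ_J=-\sn\Theta_J+\cO_{\beta-1}.
\]
We take
\[
E_N=E^{\rm ac}+\frac12\int\frac{r^{\beta-1}}{\sn+Cr}\big(\sg^{-1}|\Sigma|^2+N|\nabla r|^2Q_JQ^J\big).
\]
Since $\sn/(\sn+Cr)=1+O(r)$, the derivative of the last integral cancels that of $E^{\rm ac}$ up to negligible terms.

In both cases the definition of $\Sigma$ shows that $E_N$ controls $\int r^{\beta+1+\iota}|Q|^2$. The norm equivalence follows from \eqref{eq:hardy}.

For the last assertion, insert a cutoff which vanishes for $r\le\delta$ and equals $1$ for $r\ge2\delta$. The new terms from integration by parts are $O(\delta^\alpha)$. The material derivative of the cutoff is bounded, so its contribution also tends to zero.
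\end{proof}

\subsection{The nonlinear equations}

\begin{lem}\label{lem:nonlin}
Let $N\ge5$. Let $Z=(r,u,q)$ solve \eqref{eq:E} in a controlled set, not necessarily stable, with $\norm{Z}_N$ bounded. Then $Z$ satisfies the differentiated system with $\cN=1+\norm{Z}_N$.
\end{lem}

\begin{proof}
Say that $c$ has degree $d$ if $[c]_d\lesssim1$ and $\norm{c}_{N,d}\lesssim\cN$. By Lemma~\ref{lem:calc}(a),(b) and (P2):
\begin{itemize}
\item $V$ and $G$ have degree $\frac12$;
\item $\sg,\sm,K,Y,h_1$ have degree $\frac\iota2$, and their products with $r$ have degree $1$;
\item $\sn$ and $h_2$ have degree $-\frac\iota2$.
\end{itemize}
So the terms containing $h_1$ or $h_2$ contribute only errors. Every other spatial term has the form $c\nabla g$, with the following degrees $(d_1,d_2)$:
\[
\begin{array}{lllll}
r: & V\nabla r\ (\frac12,1), & r\sg G\nabla u\ (1,\frac12), & r\sg K\nabla r\ (1,1), &\\[3pt]
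u: & V\nabla u\ (\frac12,\frac12), & \sm\nabla r\ (\frac\iota2,1), & rY\sg G\nabla u\ (1,\frac12), & rY\sg K\nabla r\ (1,1),\\[3pt]
q: & V\nabla q\ (\frac12,-\frac\iota2), & \sn G\nabla u\ (-\frac\iota2,\frac12), & \sn K\nabla r\ (-\frac\iota2,1). &
\end{array}
\]
By Lemma~\ref{lem:calc}(c) with $k=N$, all commutators have the weights required in \eqref{eq:D}, except for three terms:
\[
\p_IV\cdot\nabla r,\qquad \sum_l\p_{i_l}(r\sg G^{ab})\,\p_a\p_{I\setminus l}u_b,\qquad\text{and, if }\iota=0,\quad \p_I\sm\,\nabla r .
\]
The second equals the sum in \eqref{eq:D} up to $\cO_{\beta-1}$, because $|r\nabla(\sg G)|\lesssim r^{1/2}$. For the other two, apply Lemma~\ref{lem:calc}(c) with $k=N-1$ to $\nabla V=G\nabla u$ and to $\nabla\sm=\sm\nabla q-\sm\nabla\log u^0$. This gives
\[
\p_IV=G\p_Iu+\cO_{\beta-2},\qquad \p_I\sm=\sm\,\p_Iq+\cO_\beta,
\]
which produce the two zeroth order terms of $\cL$. Finally, the same lemma with $k=N-1$, applied to the $q$-equation, gives \eqref{eq:D'}.
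\end{proof}

Proposition~\ref{prop:energy}, Lemma~\ref{lem:transfer} and Gr\"onwall's inequality now give the following bound.

\begin{prop}\label{prop:apriori}
If a smooth solution stays in a stable controlled set on $[0,T]$, then for every $N\ge5$,
\[
\sup_{[0,T]}\norm{U}_N\le Ce^{CT}\big(1+\norm{U(0)}_N\big),
\]
where $C$ depends only on $N$ and the set.
\end{prop}

\subsection{Tame estimate for linear equations}

Let $\cB$ be a matrix with $3\times3$ blocks, and let $\Phi(t):\overline\Omega\to\overline{\Omega_t}$ be a family of diffeomorphisms. We call the system
\begin{equation}\label{eq:lin}
\cL Z+\cB Z=F
\end{equation}
\emph{regular} if \eqref{eq:H} holds and the following conditions are satisfied after pulling back to $\Omega$.
\begin{itemize}
\item $\Phi$, the positive function $r/w$, and $\sg,\sm,\sn,G,K,Y$ belong to $C^1_tC^\infty(\overline\Omega)$.
\item $V$, $\cB$, $\cB_{12}/r$, $\cB_{23}/r$ and $\cB_{13}/r^{1+\iota}$ belong to $C_tC^\infty(\overline\Omega)$.
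\end{itemize}
Let $\mathcal A_N$ be $1$ plus the supremum in time of the Eulerian $X^N_1$ norms of $r$, $\nabla r$, the coefficients, and the three quotients of entries of $\cB$.

\begin{lem}\label{lem:tame}
For $N\ge N_0$, every solution in $C^1_tC^\infty$ of a regular system satisfies
\[
\sup_t\norm{Z}_N\lesssim\norm{Z(0)}_N+\sup_t\norm{F}_N+\mathcal A_N\Big(\norm{Z(0)}_{N_0}+\sup_t\norm{F}_{N_0}\Big).
\]
The constant depends on $N$, $T$, $\mathcal A_{N_0}$, and the bounds in \eqref{eq:H}.
\end{lem}

\begin{proof}
Since $\norm{\cB Z}_0\lesssim\norm{Z}_0$, Proposition~\ref{prop:energy} bounds $\norm{Z}_0$. We claim that the differentiated system of order $N$ holds with $\cN=\norm{Z}_N+\norm{F}_N+\mathcal A_N[Z]$.

Lemma~\ref{lem:calc}(a),(b) gives $\norm{\cB Z}_N\lesssim\cN$. For the first order terms, use Lemma~\ref{lem:calc}(c) with $d_1=1$. The only commutator which is not an error is the second exceptional term in the proof of Lemma~\ref{lem:nonlin}, and it gives the sum in \eqref{eq:D}. The commutators with $r^a\tilde u_a$ and $(1-\iota)\sm\tilde q\nabla r$ contain at most $N-1$ derivatives of $Z$. They are $\cO_{\beta-1}$ by \eqref{eq:prod}, with $m=N-1$ and $a_i=0$, and \eqref{eq:hardy}. The choice $k=N-1$ gives \eqref{eq:D'}, which proves the claim.

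The Hardy and Sobolev inequalities give $[Z]\lesssim\norm{Z}_{N_0}$. Apply Proposition~\ref{prop:energy} and Gr\"onwall's inequality, first at order $N_0$ and then at order $N$.
\end{proof}

\section{The equations in a chart and the difference estimate}\label{sec:diff}

A particle on the graph of $r$ moves with velocity $(V,-r\Xi)$. Define
\[
(\bT,\bS)=D\Psi(x,f)^{-1}(V,-r\Xi).
\]
In a chart, \eqref{eq:E} is equivalent to
\begin{equation}\label{eq:C}
(\p_t+\bT\cdot\nabla)(f,u,q)=\big(\bS,\ -\sm\nabla r+rY\Xi,\ -\sn\vartheta-h_2\big).
\end{equation}
The Eulerian derivatives inside $\bT$ and on the right side are computed from \eqref{eq:chart}. We abbreviate \eqref{eq:C} to $\p_tU=\cF(U)$, where $\cF(U)$ is a smooth function of $(x,U,\nabla U)$ up to the boundary. Near $\p\Omega$ we have $\psi=0$, and so $\bT\cdot\nabla w=-w\Xi$. Thus $\bT$ is tangent to $\p\Omega$ for every state.

By a \emph{controlled solution} we mean a curve $U\in C([0,T];C^1\times C^0\times C^0)$ which takes values in a controlled set and satisfies \eqref{eq:C} in the sense of distributions. Both $U$ and $\nabla U$ are then locally Lipschitz in the interior, jointly in $(t,x)$.

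\begin{lem}\label{lem:linearize}
Let $U$ be a curve of states and $Z=\cT(U)\dot U$. Then
\[
\cT(U)\big(\p_t\dot U-\cF'(U)\dot U\big)=\cL Z+\cB Z .
\]
Here $\cL$ has the coefficients of the state $U(t)$, except that $D_t$ is the push-forward of $\p_t+\bT\cdot\nabla$. If $U$ is a controlled solution, then $\norm{\cB Z}_0\lesssim\norm{Z}_0$. If $U\in C^1_tC^\infty(\overline\Omega)$ lies in a stable controlled set, then the right side is a regular system, whether or not $U$ is a solution.
\end{lem}

\begin{proof}
Fix a time, say $t=0$. For each $\sigma$, the curve $U+\sigma\dot U+t\cF(U+\sigma\dot U)$ solves the equations at $t=0$. Differentiate \eqref{eq:E} in $\sigma$ at a fixed Eulerian point. This proves the identity when $\p_tU=\cF(U)$ and $\p_t\dot U=\cF'(U)\dot U$, with a matrix $\cB^0$ which collects the remaining zeroth order terms.

By \eqref{eq:E} and (P2), $\cB^0_{12}$ and $\cB^0_{23}$ contain a factor $r$, and $\cB^0_{13}$ contains a factor $r^{1+\iota}$. On a controlled set, the cofactors and all other entries are bounded, except for the term $G\nabla q$ in $\cB^0_{32}$. That term is $O(r^{-(1+\iota)/2})$. Hence $\norm{\cB^0Z}_0\lesssim\norm{Z}_0$.

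In general, $\p_tZ$ differs from its value in this special case by
\[
\cT\big(\p_t\dot U-\cF'(U)\dot U\big)+\cT'(U)[\p_tU-\cF(U)]\dot U .
\]
By \eqref{eq:good}, the last term is a multiple of $\dot f$, and hence of $\tilde r$. It therefore changes only the first column of $\cB^0$. The bound $|D_tr|\lesssim r$ holds because $\bT$ is tangent to $\p\Omega$. The identity is pointwise and involves at most two derivatives of $U$ and $\dot U$, so it holds almost everywhere for controlled solutions and their differences.
\end{proof}

\begin{prop}\label{prop:diff}
Let $U_0,U_1$ be controlled solutions on $[0,T]$, with $U_0$ in a stable set. Suppose that the segments joining $U_0(t)$ to $U_1(t)$ lie in a controlled set. Then
\[
\sup_{[0,T]}\norm{U_1-U_0}_0\le Ce^{CT}\norm{U_1(0)-U_0(0)}_0 .
\]
\end{prop}

\begin{proof}
Write $U_1-U_0=\dot U=(\dot f,\dot u,\dot q)$, so that $[\dot U]\lesssim1$. Let primes denote derivatives in $\sigma$ along the segment $U_0+\sigma\dot U$. Then
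\[
\p_t\dot U-\cF'(U_0)\dot U=\int_0^1(1-\sigma)\cF''\,d\sigma .
\]
By Lemma~\ref{lem:linearize} and Proposition~\ref{prop:energy} with $N=0$, it suffices to prove $\norm{\cF''}_0\lesssim\norm{\dot U}_0$. Put
\[
\cD=|\dot f|+|\nabla\dot f|+|\dot u|+w^{1/2}|\nabla\dot u|+w^{\iota/2}|\dot q|+w^{1+\iota/2}|\nabla\dot q| .
\]

\noindent\textbf{Step 1: pointwise bounds.} The functions $\vartheta$ and $\Xi$ are affine in $\nabla u$, with coefficients smooth in $(x,f,\nabla f,u,q)$. When $\iota=1$, the $q$-derivatives of these coefficients and of $\sm,Y$ are $O(w)$, by (P2). Therefore
\[
|\Xi'|\lesssim w^{-1/2}\cD,\qquad |\Xi''|\lesssim w^{-1/2}\cD^2,
\]
\[
|(\sm\nabla r-rY\Xi)''|\lesssim\cD^2,\qquad |(\sn\vartheta+h_2)''|\lesssim w^{-(1+\iota)/2}\cD^2 .
\]
The pair $(\bT,\bS)$ has the form $c_1(x,f)V(u)+wc_2(x,f)\Xi$. Hence
\[
|\bT'|\lesssim|\dot f|+|\dot u|+w^{1/2}\cD,\qquad |\bT''|+|\bS''|\lesssim|\dot f|+|\dot u|^2+w^{1/2}\cD^2 .
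\]
Use $(\bT\cdot\nabla g)''=\bT''\cdot\nabla g+2\bT'\cdot\nabla\dot g$. For the $f$-component, and for the component $g\in\{u,q\}$ of degree $d$, we obtain
\begin{equation}\label{eq:second}
|\cF_f''|\lesssim|\dot f|+|\dot u|^2+|\dot u||\nabla\dot f|+w^{1/2}\cD^2,\qquad
|\cF_g''|\lesssim w^{d-1/2}\big(|\dot f|+|\dot u|+\cD^2\big).
\end{equation}

\noindent\textbf{Step 2: integral bounds.} We claim that
\begin{equation}\label{eq:quartic}
\int w^\alpha\cD^4+w^{\alpha-1}\big(|\dot u|^3+|\nabla\dot f|^6\big)\lesssim\norm{\dot U}_0^2 .
\end{equation}
We use $[\dot U]\lesssim1$ and the form $\int w^{\mu-1}|g|\lesssim\int w^\mu(|g|+|\nabla g|)$, $\mu>0$, of \eqref{eq:hardy}. First, this gives $\int w^{\alpha-1}|\dot u|^3\lesssim\int w^\alpha|\dot u|^2$.

Next let $I_4=\int w^\alpha|\nabla\dot f|^4$ and $I_6=\int w^{\alpha-1}|\nabla\dot f|^6$. Hardy's inequality gives $I_6\lesssim\int w^{\alpha-1/2}|\nabla\dot f|^5\le(I_4I_6)^{1/2}$, so $I_6\lesssim I_4$. Integration by parts gives
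\[
I_4\lesssim\int|\dot f|\big(w^{\alpha-1/2}|\nabla\dot f|^2+w^{\alpha-1}|\nabla\dot f|^3\big)\lesssim\norm{\dot U}_0\,(I_4+I_6)^{1/2}.
\]
For $g\in\{\dot u,\dot q\}$ of degree $d$, we have $|\p^2g|+|\nabla g|/w\lesssim w^{d-3/2}$. Integration by parts gives
\[
I:=\int w^{\alpha+4-4d}|\nabla g|^4\lesssim\int w^{\alpha+5/2-3d}|g||\nabla g|^2\le\norm{g}_{0,d}\,I^{1/2}.
\]
If $\iota=0$, Hardy's inequality gives
\[
\int w^\alpha|\dot q|^4\lesssim\int w^{\alpha+1/2}|\dot q|^3\le\norm{\dot U}_0\Big(\int w^\alpha|\dot q|^4\Big)^{1/2}.
\]
The remaining terms in \eqref{eq:quartic} are bounded directly. Since $|\dot u|^2|\nabla\dot f|^2\le|\dot u|^3+|\nabla\dot f|^6$, the bounds \eqref{eq:second} and \eqref{eq:quartic} give $\norm{\cF''}_0\lesssim\norm{\dot U}_0$.
\end{proof}

\section{Smooth solutions}\label{sec:smooth}

\begin{lem}\label{lem:linsolve}
Suppose that $w$ is a polynomial. For data in $C^\infty(\overline\Omega)$ and $F\in C_tC^\infty(\overline\Omega)$, a regular system has a unique solution in $C^1_tC^\infty(\overline\Omega)$.
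\end{lem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:tame}. The vector field $D_t$ is tangent to the boundary. After composing $\Phi$ with its flow, we may assume that $D_t$ pulls back to $\p_t$.

The system is then determined by $\Phi$, $r/w$, $\sm,\sn,G,K,Y$, the quotient $(\alpha\sg-1-(1-\iota)\sn)/r$, and the entries of $\cB$, with the three special entries divided by their powers of $r$. These functions are subject only to open conditions. Approximate them by polynomials in $(t,x)$, in $C^1_tC^\infty$ or $C_tC^\infty$ as appropriate. We obtain regular systems which satisfy Lemma~\ref{lem:tame} uniformly. Each has the form
\[
\p_tZ=A^k\p_kZ+A^0Z+F,
\]
with coefficients analytic near $[0,T]\times\overline\Omega$.

Fix one such system. We use the linear Cauchy--Kovalevskaya theorem in the form used in the proof of Holmgren's theorem \cite[Chapter~3]{John}. It gives $\delta>0$, depending only on the coefficients, such that polynomial sources and polynomial data at any time $t_0$ have an analytic solution for $|t-t_0|\le\delta$ on $\overline\Omega$. By Lemma~\ref{lem:tame} and the density of polynomials, we obtain solutions on these intervals for all smooth data and sources. Finitely many steps cover $[0,T]$.

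Finally, apply Lemma~\ref{lem:tame} to the difference of the solutions of two approximate systems. It shows that these solutions converge in $C_tC^\infty$. By the equation, they also converge in $C^1_tC^\infty$.
\end{proof}

We use the following form of the Nash--Moser theorem \cite[Theorems II.3.1.1 and III.1.1.1]{Ham}. Let $\mathcal P$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. Suppose that $D\mathcal P(U)$ is bijective for each $U$, and that $(U,\mathcal G)\mapsto D\mathcal P(U)^{-1}\mathcal G$ is continuous and tame. Then $\mathcal P$ is locally invertible.

\begin{prop}\label{prop:smooth}
Smooth data in a stable controlled set have a smooth solution for a short time. A smooth solution on $[0,T)$ which stays in a stable controlled set extends smoothly beyond $T$.
\end{prop}

\begin{proof}
Choose a chart with $w$ a polynomial. Grade $\cH^\infty=C^\infty(\overline\Omega)$ by the $\cH^N$ norms. By Lemma~\ref{lem:scale}, it is a tame space in the sense of \cite{Ham}, and so are $C([0,T];\cH^\infty)$ and $C^1([0,T];\cH^\infty)$. Hardy's inequality gives
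\[
\norm{\nabla g}_{N,d}\lesssim\norm{g}_{N+2,d},\qquad \norm{g}_{N,1}\lesssim\norm{g}_{N+3,-1/2}.
\]
Together with Lemma~\ref{lem:calc}(a), these bounds show that nonlinear differential operators with smooth coefficients are smooth tame maps. In particular,
\[
\mathcal P(U)=\big(\p_tU-\cF(U),\,U(0)\big)
\]
is a smooth tame map into $C_t\cH^\infty\times\cH^\infty$, defined on an open subset of $C^1_t\cH^\infty$.

Given data $U_0$, put $U^a=U_0+t\cF(U_0)$. Choose $T$ so that $U^a$ stays in a stable controlled set. For $U$ near $U^a$, Lemmas~\ref{lem:linearize} and~\ref{lem:linsolve} show that $D\mathcal P(U)$ is bijective. The coefficients of the associated regular system are smooth functions of $x$ and of derivatives of $U$ of order at most two, with at most one time derivative. By Lemmas~\ref{lem:calc} and~\ref{lem:transfer}, $\mathcal A_N\lesssim1+\norm{U}_{C^1_t\cH^{N+l}}$ for a fixed $l$. Lemma~\ref{lem:tame} then shows that the inverse is tame; its time derivative is estimated from the equation. Continuity follows from this bound and the identity $A_1^{-1}-A_2^{-1}=A_1^{-1}(A_2-A_1)A_2^{-1}$.

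Thus the image of $\mathcal P$ contains a neighborhood of $(R,U_0)$, where $R=\p_tU^a-\cF(U^a)$. Since $R(0)=0$, we can approximate $R$ in $C_t\cH^\infty$ by functions which vanish near $t=0$. Their preimages solve the equation for a short time.

For the second assertion, Proposition~\ref{prop:apriori} bounds all norms of $U$, and hence of $\p_tU$. So $U(t)$ converges in $C^\infty$ as $t\to T$, and we restart from the limit.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $\bH^s_+=\bH^s$ if $\iota=1$. If $\iota=0$, let $\bH^s_+$ be the open set of states in $\bH^s$ with $\sn>0$ on the boundary. By (P3), this is condition \eqref{eq:sign}.

\begin{thm}[Main theorem]\label{thm:main}
Let $\kappa>0$, $\iota\in\{0,1\}$ and $s>5+1/\kappa$.
\begin{enumerate}
\item[(a)] All data in $\bH^s_+$ have a solution of \eqref{eq:E} in $C([0,T];\bH^s_+)$ for some $T>0$. The time $T$ and the bound on $\norm{U}_s$ are uniform for data in a stable controlled set which is bounded in $\cH^s$.
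\item[(b)] The solution is unique among controlled solutions.
\item[(c)] If the solution exists on $[0,T]$, then so do the solutions with nearby data, and they depend continuously on the data in $C([0,T];\bH^s)$.
\item[(d)] A solution in $C([0,T_*);\bH^s_+)$, with $T_*<\infty$, extends beyond $T_*$ if the following hold uniformly in $t<T_*$, for some $c>0$:
\begin{itemize}
\item $[(r,u,q)]$ is bounded, and $(r,u,q)$ takes values in a compact admissible set;
\item $\sn\ge c$ on $\Gamma_t$, in the case $\iota=0$;
\item $r(t)$ has an extension which is bounded in $C^{3/2}(\R^3)$, is negative outside $\overline{\Omega_t}$, and satisfies $|r|+|\nabla r|\ge c$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: uniqueness.} For a short time, two solutions with the same data lie in one chart and are close in $C^1\times C^0\times C^0$. Proposition~\ref{prop:diff} shows that they agree there. A connectedness argument gives (b).

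\smallskip
\noindent\textbf{Step 2: approximation.} Fix a stable controlled set $\cK$, a number $\eta>0$ such that $\cK_{3\eta}$ is stable and controlled, numbers $M,T_1>0$, and an integer $N>\max(s,N_0)$. Let $U_0\in\cK$ with $\norm{U_0}_s\le M$. Let $c_n$ be the sequence of Lemma~\ref{lem:scale}(a), and let $U^n$ be the smooth solution with data $S_nU_0$.

We claim that there is $n_0$, depending only on the fixed quantities, with the following property. Suppose that $U^{n_0}$ exists and stays in $\cK_\eta$ on $[0,T]$, where $T\le T_1$. Then all $U^n$ with $n\ge n_0$ exist on $[0,T]$. They converge in $C([0,T];\cH^s)$ to a solution $U$ with data $U_0$, and
\begin{equation}\label{eq:tail}
\sup_t\,[U-U^{n_0}]\le\frac\eta2,\qquad \sup_t\norm{U-U^n}_s\lesssim\Big(\sum_{j\ge n}c_j^2\Big)^{1/2}.
\end{equation}

We argue by induction. Suppose that $U^n$ exists on $[0,T]$ and $[U^n-U^{n_0}]\le\eta/2$. As long as $[U^{n+1}-U^n]\le\eta$, the segment between these two solutions lies in $\cK_{3\eta}$. Propositions~\ref{prop:apriori} and~\ref{prop:diff} then give
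\begin{equation}\label{eq:step}
\norm{U^{n+1}-U^n}_0+2^{-nN}\norm{U^{n+1}-U^n}_N\lesssim2^{-ns}c_n .
\end{equation}
By Lemma~\ref{lem:scale}(c), $[U^{n+1}-U^n]\le C2^{-n(s-s_c)}$, with $C$ independent of $n$ and $n_0$. This bound also holds at $t=0$. Choose $n_0$ so that
\[
C\sum_{n\ge n_0}2^{-n(s-s_c)}\le\eta/2 .
\]
By continuity in time and Proposition~\ref{prop:smooth}, $U^{n+1}$ exists on $[0,T]$ and satisfies \eqref{eq:step} there. Summing the control norms closes the induction. Lemma~\ref{lem:scale}(b) gives the convergence and \eqref{eq:tail}. Convergence in the control norm lets us pass to the limit in \eqref{eq:C}.

\smallskip
\noindent\textbf{Step 3: existence.} The data $S_{n_0}U_0$ lie in $\cK_{\eta/2}$ and are bounded in every $\cH^{N'}$. While $U^{n_0}$ stays in $\cK_\eta$, Proposition~\ref{prop:apriori} and the equation give $[\p_tU^{n_0}]\lesssim1$. So it stays there for a time which depends only on $\cK,\eta,M$. Step 2 now proves (a).

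\smallskip
\noindent\textbf{Step 4: continuous dependence.} Let $U_{0,k}\to U_0$ in $\cH^s$, and work on the uniform time interval of Step 3. Fix $n\ge n_0$. The solutions $U^n_k$ are bounded in $\cH^N$. They converge to $U^n$ in $\cH^0$ by Proposition~\ref{prop:diff}. That proposition applies throughout the interval for large $k$, by Lemma~\ref{lem:scale}(c) and continuity in time. By interpolation, they converge in $C_t\cH^s$.

The sequences $(c_j)$ associated with $U_{0,k}$ converge in $\ell^2$, so the errors in \eqref{eq:tail} tend to zero uniformly in $k$ as $n\to\infty$. This proves (c) on the short interval. A longer interval is covered in finitely many steps, because the orbit is compact.

\smallskip
\noindent\textbf{Step 5: continuation.} By the last hypothesis in (d), $r(t_j)$ converges locally in $C^1$ along a sequence $t_j\to T_*$, and the limit is a defining function. Choose a chart in which the limit has small $f$. While the solution remains in this chart, $\norm{f}_{C^{3/2}}$ and $\norm{\p_tf}_{L^\infty}$ are bounded. Hence $\norm{f(t)-f(t_j)}_{C^1}\lesssim|t-t_j|^{1/3}$. For large $j$, the solution therefore stays in a stable controlled set $\cK$ of this chart on $[t_j,T_*)$.

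Translate time so that $t_j=0$, and apply Step 2 with $T_1=T_*+1$. Suppose that $U^{n_0}$ stays in $\cK_\eta$ on $[0,T]$, with $T<T_*$. By uniqueness, the limit in Step 2 is the given solution. So \eqref{eq:tail} shows that $U^{n_0}$ in fact stays in $\cK_{\eta/2}$. By continuity and Proposition~\ref{prop:smooth}, $U^{n_0}$ exists and stays in $\cK_\eta$ up to a time beyond $T_*$. Step 2 then provides the extension.
\end{proof}

\begin{rmk}
By Lemma~\ref{lem:calc}(a),(b), the triples $(r,u,q)$ and $(\varrho,u,b)$ have the same regularity at integer orders. The $k_0$-admissible data of \cite{Z2} have $\iota=1$, $\varrho,b\in X^{2k_0}_1$ and $u\in X^{2k_0}_{1/2}$. They therefore belong to $\bH^{2k_0}_+$, and the solution stays in that space.

The Lagrangian conclusion of \cite{Z2} follows as well. Let $\eta$ be the flow of $V$, and let $N=2k_0$. The proof of Lemma~\ref{lem:transfer}, with $2\sigma=\beta$ and $a=0$, gives $\norm{V\circ\eta}_{N,1/2}\lesssim\norm{V}_{N,1/2}+\norm{\eta}_{N,1/2}$. By Gr\"onwall's inequality, $\eta$ and $u\circ\eta$ stay in $X^N_{1/2}$. In the same way, $\varrho\circ\eta\in X^N_{1/2}$ and $b\circ\eta\in X^N_{-1/2}$.
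\end{rmk}

\section{Ill-posedness when the sign condition fails}\label{sec:ill}

\begin{thm}\label{thm:ill}
Let $\iota=0$ and $s>5+1/\kappa$. Let $U_0\in\cH^s$ be a state with $\sn\le0$ at some boundary point. For all $T,M,\varepsilon>0$, there is a smooth state within distance $\varepsilon$ of $U_0$ in $\cH^s$ which is not the initial value of any solution $U\in C([0,T];\cH^s)$ with $\sup_t\norm{U}_s\le M$.
\end{thm}

\begin{proof}
Suppose that the statement fails for some $T,M,\varepsilon$. By (P3) and density, after decreasing $\varepsilon$, we may assume that $U_0$ is smooth and that $\sn<0$ at a boundary point. Take this point as the origin. The system \eqref{eq:D} is covariant under linear changes of $x$, if $\tilde u$ is treated as a covector. So we may also assume that $G=I$ and $\nabla r=ae_3$ at the origin, with $a>0$.

\smallskip
\noindent\textbf{Step 1: the perturbation.} Let $\varphi\in C_c^\infty(\{y_3>0\})$, to be chosen below. For small $\delta$, add
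\[
\delta^{(s-\alpha-4)/2}\varphi(x/\delta)
\]
to the initial value of $q$. Its norm in $X^j_0$ is $O(\delta^{(s-j)/2})$ for each integer $j$. Its norm in $X^s_0$ is therefore less than $\varepsilon$, once $\varphi$ is multiplied by a small constant. Let $U^\delta$ be the resulting solutions, which are bounded by $M$.

On a controlled set, $\norm{\cF(U)}_0\lesssim1$. By interpolation with the $\cH^s$ bound, the $U^\delta$ stay in one controlled set for a time independent of $\delta$.

Write $s=N+\omega$, with $N\ge5$ an integer and $0\le\omega<1$. By Hardy's inequality and interpolation between $X^N_d$ and $X_d^{N+1}$, we have $X^s_d\subset H^{N,(\beta+1-\omega)/2-d}$. Apply Lemma~\ref{lem:transfer} with $\alpha-\omega$ in place of $\alpha$. For each Eulerian unknown $g$ of degree $d$, we obtain
\begin{equation}\label{eq:bound}
\int r^{\beta+1-\omega-2d}|\p^Ng|^2\,dx\lesssim1 .
\end{equation}
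By Lemma~\ref{lem:nonlin}, \eqref{eq:D} holds with $\cN\lesssim1$.

\smallskip
\noindent\textbf{Step 2: the blow-up limit.} Let $x_\delta(t)$ be the trajectory of the origin. Rescale by
\[
t=\delta^{1/2}t',\qquad x=x_\delta(t)+\delta y,\qquad g^\delta_I=\delta^{(\beta+4-\omega)/2-d}\,\p_Ig .
\]
Write $y=(y',z)$. The functions $\nabla r$, $u$ and $q$ are uniformly $C^{1/2}$ in space and have bounded material derivatives. So, on compact subsets of $\{t'\ge0,\ z>0\}$, the coefficients converge to their values at the origin for $U_0$, and $r/\delta\to az$. The $y$-gradients of the coefficients tend to zero there.

By \eqref{eq:bound}, a subsequence of each $g_I^\delta$ converges weakly on compact sets. The limit belongs to $L^\infty([0,\infty);L^2(z^{\beta+1-\omega-2d}dy))$.

In the rescaled form of \eqref{eq:D}, the error terms are $O(\delta^{(1-\omega)/2})$ in $L^2_{\rm loc}$. The terms containing $K$, $Y$ or $V-V(t,x_\delta(t))$ carry a factor $\delta^{1/2}$. Take $I=(1,\dots,1)$. Then the sum in \eqref{eq:D} also disappears, because $\p_1r\to0$. Multiply time and the first two unknowns by constants, so as to set $a=\sm=1$. The limits $(S,W,Q)$ then satisfy
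\begin{equation}\label{eq:model}
\dot S+\sg z\operatorname{div}W+W_3=0,\qquad \dot W+\nabla S+Qe_3=0,\qquad \dot Q+\sn\operatorname{div}W=0,
\end{equation}
with data $(0,0,\p_1^N\varphi)$. Here the dot is the derivative in rescaled time, $\sg>0$, and $\sn=\alpha\sg-1<0$.

Take the Fourier transform in $y'$, and restrict the frequency $\xi$ to a small disc about $(1,0)$. For $j\le N$, the derivative $\p_z^jS$ equals $\p_1^j$ applied to another of the weak limits, and the same holds for $W$ and $Q$. So the transforms of these $z$-derivatives obey the same weighted bounds. Since $s>5+\alpha$, the one-dimensional Hardy and Sobolev inequalities show that $\hat S,\hat W,\hat Q$ are $C^1$ up to $z=0$. Their $C^1([0,1])$ norms, and hence all the moments used below, are bounded in $L^\infty_{t'}L^2_\xi$.

\smallskip
\noindent\textbf{Step 3: a growing mode.} The system \eqref{eq:model} is scale invariant, so for each $\xi$ we may normalize $|\xi|=1$. Put
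\[
H=i\xi\cdot(\hat W_1,\hat W_2),\qquad \phi=\hat W_3+H,\qquad \Theta=\p_z\hat W_3+H=(\p_z-1)\hat W_3+\phi .
\]
Then \eqref{eq:model} gives
\[
\ddot H=-\sg z\Theta-\hat W_3,\qquad \ddot\phi=\sg(\p_z-1)(z\Theta)+\alpha\sg\Theta-\phi .
\]
Define the moments $m_\mu[g]=\Gamma(\mu+1)^{-1}\int_0^\infty z^\mu e^{-z}g\,dz$. For $\mu>0$ they satisfy
\[
m_\mu[(\p_z-1)g]=-m_{\mu-1}[g],\qquad m_{\mu-1}[zg]=\mu\,m_\mu[g].
\]
Let $k_0=m_\alpha[\phi]$, $k_1=m_{\alpha+1}[\phi]$ and $k_2=m_\alpha[H]$. Then $m_{\alpha+1}[\Theta]=k_1+k_2-k_0$, and we obtain the closed system
\begin{align*}
\ddot k_0&=-k_0,\\
\ddot k_1&=-k_1-\sg(k_1+k_2-k_0),\\
\ddot k_2&=-k_1-(\sg+\sn)(k_1+k_2-k_0).
\end{align*}
The eigenvalues of its matrix are $-1$ and the roots of
\[
\mu^2+(1+2\sg+\sn)\mu+\sn=0 .
\]
Since $\sn<0$, one root $\mu_+$ is positive. Let $(c_0,c_1,c_2)$ be a corresponding left eigenvector. The coefficient of $k_1$ in $\ddot k_2$ is $-(1+\alpha)\sg\ne0$, so $(c_0,c_1)\ne(0,0)$. The function $\ell=\sum c_ik_i$ satisfies
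\[
\ddot\ell=\mu_+\ell,\qquad \ell(0)=0,\qquad \dot\ell(0)=-(c_0m_\alpha+c_1m_{\alpha+1})[\hat Q(0)] .
\]
The numbers $c_i$ depend only on $U_0$. We may therefore choose $\varphi$ so that $\dot\ell(0)\ne0$ at $\xi=(1,0)$, and hence near this point. Then $\ell$ grows exponentially on a set of frequencies of positive measure. This contradicts its boundedness in $L^\infty_{t'}L^2_\xi$.
\end{proof}

\appendix

\section{Derivation of the Eulerian formulation}\label{app:form}

Put $\se=\rho/r^\alpha=(1+\varrho^\iota b)^{-1/\gamma}$. Then \eqref{eq:rq} gives $r=\varrho\,\se^{-\kappa}$ and $\exp(-r^\iota q)=\se+r$. Conversely,
\[
\se=\exp(-r^\iota q)-r,\qquad \varrho=r\se^\kappa,\qquad b=\varrho^{-\iota}(\se^{-\gamma}-1).
\]
When $\iota=1$, the function $\se-1$ is $r$ times a smooth function. So the change of variables is smooth in both directions.

Let $m=(1+\alpha)\exp(r^\iota q)$, so that $dP/(\rho+P)=m\,dr$. Combining the first and third equations of \eqref{eq:IS}, and using $p=\se^\gamma P$, we get $Dr=-r(g_0\theta+h)$ with
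\[
g_0=\frac{\se^\gamma}{1+\alpha}\Big(\gamma\Big(1+\frac r\se\Big)+\frac{\varrho^\iota\hat\zeta}{\hat\tau}\Big),\qquad
h=\frac{\se^\gamma\varrho^\iota(b+\hat\lambda b^2)}{(1+\alpha)\hat\tau}.
\]
Here $mrg_0=c^2$. Since $D=u^0D_t$, the momentum equation becomes
\[
D_tu+\sm\nabla r+YD_tr=0,\qquad \sm=m/u^0,\qquad Y=mu .
\]

Differentiating $r^\iota q=\alpha\log r-\log(\rho+P)$ gives
\[
r^\iota Dq=\theta-(\alpha-mr-\iota rq)(g_0\theta+h).
\]
At $r=0$ we have $\alpha g_0-1=(b_*-b)/(1+b)$ if $\iota=0$. If $\iota=1$, both $\alpha g_0-1$ and $h$ vanish at $r=0$, so we may divide by $r$. In both cases $Dq=-n_0\theta-h_0$ with $n_0,h_0$ smooth. When $\iota=0$, $n_0=\alpha g_0-1$ at $r=0$.

Finally, $\theta=(\delta^{ij}-V^iV^j)\p_iu_j+V\cdot D_tu$. Substituting the momentum equation gives
\[
(1-c^2|V|^2)\theta=u^0\vartheta+m|V|^2rh,\qquad G^{ij}=\frac{\delta^{ij}-V^iV^j}{u^0},\qquad K=-\frac{mV}{(u^0)^2}.
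\]
This yields \eqref{eq:E}, with $\sg=g_0/(1-c^2|V|^2)$ and $\sn=n_0/(1-c^2|V|^2)$. Properties (P1)--(P3) follow from these formulas.

\section{Smoothing operators in weighted Sobolev spaces}\label{app:smooth}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Put $\mu=\alpha+1-2d>-1$. Use a partition of unity and smooth coordinates which flatten the boundary. They express $X^N_d$, simultaneously for all $N$, as a retract of a finite sum of copies of $H^N(\mathbb T^3)$ and of $H^{N,(\mu+N)/2}(\mathbb T^2\times\R_+)$, with weight $z$. On $\mathbb T^3$, take $\Lambda=(1-\Delta)^{1/2}$.

On $\mathbb T^2\times\R_+$, expand in Fourier series and put $k=(1+|\xi|^2)^{1/2}$. The polynomials $(X+1)^j(X-1)^{N-j}$, $0\le j\le N$, span the polynomials of degree at most $N$. So the squared norm is comparable to
\begin{equation}\label{eq:lag}
\sum_\xi\sum_{j=0}^N\int_0^\infty z^{\mu+N}\big|(\p_z+k)^j(\p_z-k)^{N-j}\hat g\big|^2dz .
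\end{equation}
Let $\ell^\mu_n$ be the orthonormal basis of $L^2(z^\mu dz)$ obtained by normalizing the Laguerre functions $e^{-kz}L^\mu_n(2kz)$. The identities $(L_n^\mu)'=-L_{n-1}^{\mu+1}$ and $L_n^{\mu+1}=L_n^\mu+L_{n-1}^{\mu+1}$ give
\[
(\p_z+k)\ell_n^\mu=-(2kn)^{1/2}\ell_{n-1}^{\mu+1},\qquad
(\p_z-k)\ell_n^\mu=-\big(2k(n+\mu+1)\big)^{1/2}\ell_n^{\mu+1}.
\]
Integration by parts shows that these operators act term by term on the expansion of a smooth function with bounded support. Hence \eqref{eq:lag} is comparable to $\sum_{\xi,n}(k(n+1))^N|g_{\xi,n}|^2$, where the $g_{\xi,n}$ are the coefficients of $g$. By density, the space is $\operatorname{Dom}(\Lambda^N)$, where $\Lambda$ multiplies $g_{\xi,n}$ by $(k(n+1))^{1/2}$.

Interpolation gives the first assertion for real $s$. Parts (a) and (b) follow from the dyadic spectral decomposition of $\Lambda$ and Schur's test.

For (c), fix $x\in\Omega$, and put $\hat w=w(x)+L^{-2}$ and $l=L^{-1}\hat w^{1/2}$. In flattened coordinates, choose a cube of side comparable to $l$ which contains $x$. If $w(x)\gg L^{-2}$, choose it so that $w\sim\hat w$ on it. Otherwise choose it with a face on the boundary. Rescale the cube to unit size. Since $N\ge N_0$, the Hardy and Sobolev inequalities give, for $j\le2$,
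\[
|\p^jg(x)|\lesssim l^{-j-3/2}\,\hat w^{-\mu/2}\big(\norm{g}_0+L^{-N}\norm{g}_N\big).
\]
The weight of $\p^jg$ in $[g]_d$ is $\lesssim\hat w^{j-d-1/2}$, and
\[
\hat w^{j-d-1/2}\,l^{-j-3/2}\,\hat w^{-\mu/2}=L^{j+3/2}\,\hat w^{(j-7/2-\alpha)/2}\le L^{5+\alpha},
\]
because $\hat w\ge L^{-2}$. This is the first bound in (c). The second follows by summing over the dyadic pieces $S_{n+1}g-S_ng$.
\end{proof}

\end{document}
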